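\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}\newcommand{\BB}{\mathbb B}
\newcommand{\cO}{\mathcal O}\newcommand{\cU}{\mathcal U}\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}\newcommand{\cR}{\mathcal R}\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}\newcommand{\cI}{\mathcal I}\newcommand{\cZ}{\mathcal Z}
\newcommand{\dP}{\mathfrak p}\newcommand{\bV}{\mathbf V}\newcommand{\bC}{\mathbf C}
\newcommand{\bc}{\mathbf c}\newcommand{\bL}{\mathbf L}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\dR}{\mathrm{dR}}\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\cl}{\mathrm{cl}}\newcommand{\Iw}{\mathrm{Iw}}
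\newcommand{\bal}{\mathrm{bal}}\newcommand{\unb}{\mathrm{unb}}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Triple product $p$-adic $L$-functions at an arbitrary prime]{Triple product $p$-adic $L$-functions on Shimura curves at an arbitrary prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be totally real and let $p$ be any prime. We attach $p$-adic $L$-functions to triples of finite slope families on a Shimura curve over $F$, for weights which are unbalanced at one real place $\tau_0$ and balanced at the others. Earlier constructions require $p$ to be odd and unramified, and the prime attached to $\tau_0$ to have local degree $d_0=1$. Our $p$-adic $L$-function is a section of a vector bundle of rank $d_0$. It yields scalar functions with the usual interpolation property on subspaces of codimension $d_0-1$.

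We also prove that, when $d_0>1$, no non-zero continuous scalar function has this interpolation property in all the variables.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Triple products, $p$-adic families and the prime $p$}

Over $\Q$, unbalanced triple product $p$-adic $L$-functions are due to Harris--Tilouine, Darmon--Rotger and Hsieh for ordinary families \cite{HT,DR1,Hs}, and to Andreatta--Iovita in finite slope \cite{AI}. For balanced weights see \cite{GS,Hs}.

Over a totally real field $F$, Barrera-Salazar and Molina \cite{BM} treated ordinary families with weights unbalanced at one real place $\tau_0$ and balanced at the others. Molina \cite{Mo} extended their theorem to finite slope. Both papers assume that $p>2$, that $F$ is unramified at $p$, and that $F_{\dP_0}=\Q_p$ for the prime $\dP_0$ attached to $\tau_0$. They rest on $p$-adic powers of the Gauss--Manin connection.

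When $F_{\dP_0}\ne\Q_p$, locally $F_{\dP_0}$-analytic powers are available on Igusa varieties \cite{LZZ,GHH}, but their overconvergence is left as a conjecture in \cite{GHH}. Moreover, the families no longer satisfy the Panchishkin condition, under which $p$-adic $L$-functions are usually predicted \cite{Lo}. In this paper:
\begin{itemize}
\item[(i)] we construct triple product $p$-adic $L$-functions in finite slope with no hypothesis on $p$;
\item[(ii)] we show that the scalar statement of \cite{BM,Mo} holds in all variables exactly when $F_{\dP_0}=\Q_p$.
\end{itemize}

\subsection{Main results}

Let $d=[F:\Q]$ and let $\Sigma$ be the set of real embeddings. Fix a prime $p$ and an isomorphism $\C\simeq\bar\Q_p$. Write $F_0=F_{\dP_0}$ and $d_0=[F_0:\Q_p]$, and let $\Sigma_0\ni\tau_0$ be the set of embeddings inducing $\dP_0$. Let $B/F$ be a division quaternion algebra, split above $p$ and at $\tau_0$, and ramified at the other real places.

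A classical weight is a pair $(r,\nu)\in\Z_{\ge0}^\Sigma\times\Z$ with $r_\tau\equiv\nu\bmod2$. The corresponding Hilbert modular forms have weight $r+2$. Given three weights with $\nu_1+\nu_2+\nu_3=0$, put
\[
m_{i,\tau}=\tfrac12(r_{1,\tau}+r_{2,\tau}+r_{3,\tau})-r_{i,\tau},\qquad m=-1-m_{3,\tau_0}.
\]
The triple is \emph{balanced} if every $m_{i,\tau}\ge0$. It is \emph{unbalanced at $\tau_0$} if $m\ge0$ and $m_{i,\tau}\ge0$ for all $(i,\tau)\ne(3,\tau_0)$.

Let $\mu_1,\mu_2,\mu_3$ be finite slope families for $B$ which are regular in the sense of Definition \ref{d:family}. Such a family passes through every $p$-stabilized eigenform of small slope with distinct Hecke roots, and in particular through every ordinary one. Let $\cU$ be the space of self-dual triples of their specializations (\S\ref{ss:class}), which has dimension $3d+2$. The \emph{interpolation region} $S\subset\cU$ consists of the classical points $x=(x_1,x_2,x_3)$ which are unbalanced at $\tau_0$.

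For $x\in S$ let $\cP(x)$ be the trilinear period of the three specializations, defined in \eqref{e:period}. By Ichino's formula, $\cP(x)^2$ is the central value $L(\frac12,\pi_{x_1}\otimes\pi_{x_2}\otimes\pi_{x_3})$ multiplied by a non-zero constant and by tame local integrals (\S\ref{ss:ichino}). For $\dP\mid p$ of norm $q$, let $\alpha_i,\beta_i$ be the Hecke roots of $\pi_{x_i}$, with $\alpha_i$ the one chosen by $\mu_i$. Put
\begin{gather*}
\cE^0_\dP=\Big(1-\frac{\alpha_1\beta_2\beta_3}{q^2}\Big)\Big(1-\frac{\beta_1\alpha_2\beta_3}{q^2}\Big)\Big(1-\frac{\beta_1\beta_2\beta_3}{q^2}\Big),\\
\cE^\bal_\dP=\Big(1-\frac{\beta_1\beta_2\alpha_3}{q^2}\Big)\cE^0_\dP,\qquad
\cE^\unb_\dP=\Big(1-\frac{\alpha_1\alpha_2\beta_3}{q^2}\Big)\cE^0_\dP .
\end{gather*}
We write $\cE^\bal=\prod_{\dP\mid p}\cE_\dP^\bal$, and $A_x$ for the value of $\beta_1\beta_2\alpha_3/q^2$ at $\dP_0$. The following is proved in \S\ref{s:L}.

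\begin{thm}\label{t:A}
Let $p$ be any prime.
\begin{itemize}
\item[(i)] On a Zariski open subset of $\cU$ containing $S$ there are a vector bundle $\mathcal H$ of rank $d_0$ and a section $\bL_p$ of $\mathcal H$ such that, for all $x\in S$,
\[
\exp^*_{\tau_0}\bL_p(x)=\frac1{m!}\,\cE^\bal(x)\,\cP(x).
\]
Here $\mathcal H$ is the local cohomology of a character of $F_0^\times$, and the linear form $\exp^*_{\tau_0}$ is the $\tau_0$-component of the dual exponential.
\item[(ii)] Fix integers $m_{3,\tau}\ge0$ for $\tau\in\Sigma_0\smallsetminus\{\tau_0\}$, and let $\cZ\subset\cU$ be the subspace of codimension $d_0-1$ which they define. On a Zariski open subset of $\cZ$ containing $S\cap\cZ$ there is an analytic function $\mathcal L_p$ such that, for all $x\in S\cap\cZ$,
\[
\mathcal L_p(x)=\Omega^{-m}\,\cE^\unb_{\dP_0}(x)\prod_{\dP\ne\dP_0}\cE^\bal_\dP(x)\cdot\cP(x).
\]
\item[(iii)] Fix instead $m\ge0$, and let $\cZ'\subset\cU$ be the resulting hypersurface. On a Zariski open subset of $\cZ'$ containing $S\cap\cZ'$ there is an analytic function $\mathcal L'_p$ such that, for all $x\in S\cap\cZ'$,
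\[
\mathcal L'_p(x)=\prod_{\tau\in\Sigma_0\smallsetminus\{\tau_0\}}\Omega_\tau^{-m_{3,\tau}}\cdot\cE^\bal(x)\,\cP(x).
\]
\end{itemize}
The functions have coefficients in $\C_p$, and $\Omega,\Omega_\tau\in\C_p^\times$ are Lubin--Tate periods of $F_0$.
\end{thm}

If $d_0=1$ then $\cZ=\cU$, and (ii) is the interpolation formula of \cite{BM,Mo}, now also for $p=2$ and for ramified $p$. If $d_0>1$, the fixed parameters cannot be released.

To state this we must restrict the constant in the formula, since an arbitrary non-zero constant depending on $x$ would make it empty. Call $K:S\to\C_p^\times$ \emph{decomposable} if it is a product of functions, each of which depends only on one $x_i$ or only on the weights at one real place. Petersson norms, adjoint $L$-values, archimedean factors and the factors $\cE_{\dP,1}$ of \cite{BM} are of this kind. The next result is proved in \S\ref{s:no}.

\begin{thm}\label{t:B}
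Suppose $d_0>1$. Let $K$ be decomposable, let $e\ge1$, and let $Q$ be a rational function over $\C_p$ with no zero or pole at the points $A_x$. If
\[
x\longmapsto K(x)\,Q(A_x)\,\big(\cE^\bal(x)\cP(x)\big)^e
\]
is $p$-adically continuous on $S$, then $\cP$ vanishes on $S$. Moreover, for every $(F,p,\tau_0)$ with $d_0>1$, there are an algebra $B$ and three ordinary families for which $\cP$ does not vanish identically.
\end{thm}

The Euler factor of \cite{BM} corresponds to $e=1$ and $Q(A)=(1-q^{-1}A^{-1})/(1-A)$. Thus neither another rational function of $A_x$, nor passing to squares, nor changing the periods repairs the formula.

The section $\bL_p$ comes from a diagonal class, built as in Bertolini--Seveso--Venerucci \cite{BSV} from the kernel of Greenberg--Seveso \cite{GS}. Over $\Q$ and for ordinary families, (i) follows from the reciprocity laws of \cite{BSV,DR2}. Those are proved at balanced weights and then propagated by a scalar $p$-adic $L$-function, which Theorem \ref{t:B} rules out here.

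We compute instead at each point of $S$ separately. We restrict to a local field with imperfect residue field, where the Rankin--Cohen bracket appears as the residue of the kernel along the diagonal. Restricting to such a field is Kato's method \cite{Ka2}, recast with distributions by Colmez \cite{Co}; see \cite{BS} for a recent computation of this kind for theta classes. Lemma \ref{l:vanish} is an instance of geometric Sen theory \cite{Pa}. The class in \S\ref{ss:unb} is a rank one form of Perrin-Riou's exponential in the Lubin--Tate setting \cite{FX,BF}.

\subsection{About the hypotheses}

Regularity is used only in Part 3; the formula of Theorem \ref{t:exp} holds for all finite slope families. We consider cohomological weights and a single unbalanced place. Our specializations are normalized by triangulations, and we do not compare this with the normalization by modular sheaves in \cite{BM,Mo}. Theorem \ref{t:B} is insensitive to that choice. When $d_0>1$ we do not know whether the formula in (i) determines $\bL_p$.

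\part{Background}

\section{Basic notations}

Put $\cO=\cO_F\otimes\Z_p=\prod\cO_\dP$ and $a^k=\prod\tau(a)^{k_\tau}$. Fix uniformizers $\varpi_\dP$ and write $\varpi=(\varpi_\dP)\in\cO$. At $\dP_0$ we write $\cO_0,\varpi_0,q_0$, and we choose $\varpi_0$ transcendental over $\Q$. The coefficient field $E/\Q_p$ is finite, contains every $\tau(F)$, and is enlarged when needed. It is an $F_0$-algebra through $\tau_0$. The symbol $\pm$ denotes a sign which depends only on conventions.

Let $\chi$ be the cyclotomic character and $t\in B_\dR^+$ its period. For an $E$-representation $H$ of $G_E$ put $D_\dR(H)=(H\otimes_EB_\dR)^{G_E}$. If $H$ comes from $G_{F_0}$, this is the $\tau_0$-component of the usual module. For de Rham $H$, cup product with $\log\chi$ is an isomorphism
\begin{equation}\label{e:kato}
\Fil^jD_\dR(H)\xrightarrow{\ \sim\ }H^1(G_E,H\otimes_Et^jB_\dR^+).
\end{equation}
Its inverse defines the dual exponential $\exp^*$, which is adjoint to $\exp$ up to sign \cite[Ch.~II, \S1]{Ka1}.

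Let $G=\mathrm{Res}_{F/\Q}B^\times$, and let $G^c$ be its quotient by the norm one subtorus of the centre. Let $\Iw\subset\GL_2(\cO)$ be the group of matrices which are upper triangular modulo $\varpi$. Let $X/F$ be the Shimura curve of level $K^p\Iw$, and $\bar X=X_{\bar F}$. We take $K^p$ so small that its global units have norm one and the tower above level $K^p\GL_2(\cO)$ is \'etale. A Banach representation of $\Iw$ trivial on those units defines a local system on $X$. Its cohomology is the continuous cohomology of the fundamental groups of the components.

\section{Automorphic forms and trilinear products}

In this section we describe the period $\cP$ in de Rham cohomology and compute the effect of $p$-stabilization on it.

\subsection{Quaternionic automorphic forms}\label{ss:forms}

For a weight $(r,\nu)$ put $h_\tau=(\nu-r_\tau)/2$. Let $P$ be the space of polynomials in column vectors $(x_\tau,y_\tau)$, homogeneous of degree $r_\tau$ in each, with the action $(gf)(v)=\det(g)^{-h}f(g^{-1}v)$. Let $V=P^\vee$. These are representations of $G^c$. We write $P=E[Z]_{\le r_{\tau_0}}\otimes W$, where $Z=x_{\tau_0}/y_{\tau_0}$ and $W$ collects the other variables. In exponents of scalars and in filtration indices, $r,h,m_i$ mean their $\tau_0$-components.

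The local system $V$ is de Rham, and its filtered connection is the automorphic bundle $V_\dR$, compatibly with tensor products and Hecke operators \cite[Theorem 1.2]{DLLZ}. For any de Rham local system, the Poincar\'e lemma and the primitive comparison theorem \cite{Sc} give maps
\[
\cl:H^i\big(X_E,\Fil^j(V_\dR\otimes\Omega^\bullet)\big)\longrightarrow H^i(X_{E,\text{pro\'et}},V\otimes t^j\BB_\dR^+)=H^i(X_E,V\otimes t^jB_\dR^+).
\]
They respect cup products. On $\bar X$ they induce the comparison isomorphism, which respects traces \cite{LLZ}.

We normalize the Shimura datum so that the standard representation at $\tau_0$ has Hodge jumps $0,1$. Then $H^1_\dR(V)$ has jumps $h$ and $h+r+1$. Its last step is the space of holomorphic forms
\[
M(V)=H^0(X_E,\Fil^{h+r}V_\dR\otimes\Omega^1).
\]
A cuspidal representation $\pi$ contributes $\pi_f^{K^p\Iw}\otimes H(\pi)$ to $H^1(\bar X,V)$, with $H(\pi)$ irreducible of dimension two. Suppose $\pi$ is unramified at $\dP$, with central character $\omega$. The roots $\alpha,\beta$ of $X^2-T_\dP X+q\,\omega(\varpi_\dP)$ have complex absolute value $q^{(\nu+1)/2}$. At $\dP$, the representation $H(\pi)$ is crystalline, with Frobenius eigenvalues $\alpha,\beta$ and jumps $h_\tau,h_\tau+r_\tau+1$ \cite{Ca,Sa}.

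Over a small disc, the $G^c$-torsor defining the bundles $V_\dR$ has a horizontal section. In this frame the connection is trivial, and the filtration is given by an \'etale map $u$ to $\mathbb P^1$, which we use as a coordinate. The step $\Fil^{-h-r+l}P_\dR$ consists of the multiples of $(u-Z)^l$. A form in $M(V)$ is written $f(u)\,\mathrm{ev}_u\,du$, where $f$ has values in $W^\vee$ and $\mathrm{ev}_u$ is evaluation at $Z=u$.

\subsection{Archimedean trilinear products}

Take three weights unbalanced at $\tau_0$. At $\tau_0$ we have
\[
m_2=r_1+m+1,\qquad m_1=r_2+m+1,\qquad m_1+m_2=r_3 .
\]
The rational function
\begin{equation}\label{e:kernel}
\Delta=\det(v_1,v_2)^{m_3}\det(v_1,v_3)^{m_2}\det(v_2,v_3)^{m_1},
\end{equation}
with the product taken over all $\tau$, is $G$-invariant for the three weights. Its factor away from $\tau_0$ is a map $\Delta^{\tau_0}:W_1^\vee\otimes W_2^\vee\to W_3$. Put $b=r_3-m+1\ge1$ and
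\[
\{f,g\}=\binom{r_3}{m}^{-1}\sum_{i=0}^m(-1)^i\binom{m_2}{i}\binom{m_1}{m-i}\Delta^{\tau_0}\big(f^{(m-i)},g^{(i)}\big).
\]

\begin{lemma}\label{l:residue}
Modulo differentials of expressions $H(u)(u-Z)^l$ with $b\le l\le r_3$,
\[
\operatorname*{Res}_{u'=u}\left(\Delta^{\tau_0}\big(f(u'),g(u)\big)\frac{(u'-Z)^{m_2}(u-Z)^{m_1}}{(u'-u)^{m+1}}\,du'\right)du\equiv\frac1{m!}\{f,g\}(u-Z)^{r_3}du .
\]
\end{lemma}

\begin{proof}
We omit $\Delta^{\tau_0}$. The residue is $\sum_{l=0}^m\binom{m_2}{l}f^{(m-l)}g\,(u-Z)^{r_3-l}/(m-l)!$. Integrating by parts $l$ times replaces $H(u-Z)^{r_3-l}$ by $(-1)^l\frac{(r_3-l)!}{r_3!}H^{(l)}(u-Z)^{r_3}$. The coefficient of $f^{(m-i)}g^{(i)}$ becomes
\[
\frac{(r_3-m)!}{r_3!}\binom{m_2}{i}\sum_{l=i}^m(-1)^l\binom{m_2-i}{l-i}\binom{r_3-l}{m-l}.
\]
By Vandermonde's identity the sum is $(-1)^i\binom{m_1}{m-i}$.
\end{proof}

Thus $\{\,,\}$ is the Rankin--Cohen bracket, normalized to be congruent to $f^{(m)}g$ modulo derivatives. It is covariant under changes of frame, so it defines an algebraic bidifferential operator (compare \cite[\S4.6]{BM})
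\[
M(V_1)\otimes M(V_2)\to M(P_3),\qquad[\phi_1,\phi_2]=\{f_1,f_2\}(u-Z)^{r_3}du .
\]
For $\eta\in H^1_\dR(V_3)$ put $\ell(\phi_1,\phi_2,\eta)=\mathrm{Tr}([\phi_1,\phi_2]\cup\eta)$. At deeper level we divide by the degree over $X$. Then $\ell$ is $G(\A_f)$-invariant.

\subsection{Test vectors at $p$}\label{ss:test}

Let $\pi_1,\pi_2,\pi_3$ be unramified at $p$, with $\omega_1\omega_2\omega_3=1$. Thus $\prod\alpha_i\beta_i=q^3$ at each $\dP\mid p$. Put
\[
g_a=\mat{\varpi_\dP}a01,\qquad U_\dP=\sum_{a\bmod\dP}g_a,\qquad U'_\dP=\sum_{a\bmod\dP}\mat10{\varpi_\dP a}{\varpi_\dP},\qquad \mathsf s=g_0^{-1}.
\]
Let $\phi_1,\phi_2$ be $\Iw$-fixed eigenvectors for the $U_\dP$, and $\eta$ one for the $U'_\dP$, with eigenvalues $\alpha_1,\alpha_2,\alpha_3$. There are unique vectors $\phi_1^\circ,\phi_2^\circ,\eta^\circ$, spherical at $p$, such that
\[
\phi_i=\prod_\dP\Big(1-\frac{\beta_i}q\mathsf s\Big)\phi_i^\circ,\qquad
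\eta=\prod_\dP\Big(-\frac{(q+1)\beta_3}{q\alpha_3}\Big)(1-\alpha_3\mathsf s)\,\eta^\circ .
\]
For $a\in\cO/\varpi$ put $\phi_{i,a}=\prod_\dP(\alpha_i^{-1}g_{a_\dP})\,\phi_i$, so that $\sum_a\phi_{i,a}=\phi_i$. The next computation is close to \cite[\S3.3]{BM}.

\begin{lemma}\label{l:euler}
We have $\sum_{a_1-a_2\in(\cO/\varpi)^\times}\ell(\phi_{1,a_1},\phi_{2,a_2},\eta)=\cE^\bal\cdot\ell(\phi_1^\circ,\phi_2^\circ,\eta^\circ)$.
\end{lemma}

\begin{proof}
We may treat one prime at a time. The transpose of $U_\dP$ is $\omega_3(\varpi_\dP)^{-1}U'_\dP$, which acts on $\eta$ by $q/\beta_3$. So the terms with $a_1=a_2$ add up to $q(\alpha_1\alpha_2\beta_3)^{-1}\ell(\phi_1,\phi_2,\eta)$. Our sum is therefore $(1-\beta_1\beta_2\alpha_3/q^2)\,\ell(\phi_1,\phi_2,\eta)$.

Now average over $\GL_2(\cO_\dP)$. Applying $\mathsf s$ to the $i$-th spherical vector multiplies $\ell$ by $q(\alpha_i^{-1}+\beta_i^{-1})/(q+1)$. Applying it to the other two multiplies $\ell$ by $(\alpha_i+\beta_i)/(q+1)$. Put $(\lambda_1,\lambda_2,\lambda_3)=(\beta_1/q,\beta_2/q,\alpha_3)$ and $\lambda=\lambda_1\lambda_2\lambda_3$. Expanding, and using $\prod\alpha_i\beta_i=q^3$, we find
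\[
(q+1)(1-\lambda)-q\sum_i\lambda_i(\alpha_i^{-1}+\beta_i^{-1})+\sum_i\frac{\lambda}{\lambda_i}(\alpha_i+\beta_i)=-\frac{q\alpha_3}{\beta_3}\,\cE^0_\dP .
\]
Hence $\ell(\phi_1,\phi_2,\eta)=\cE^0_\dP\,\ell(\phi_1^\circ,\phi_2^\circ,\eta^\circ)$.
\end{proof}

\subsection{Ichino's formula}\label{ss:ichino}

Over $\C$, the form $\ell$ is a non-zero multiple of the integral of a product of three automorphic forms over $G(\Q)\A_F^\times\backslash G(\A)$. The archimedean vector is given by the bracket, and the invariant archimedean form does not vanish on it. For pure tensors, Ichino's theorem \cite[Theorem 1.1]{Ic} gives, as in \cite[\S3.4]{BM},
\[
\ell(\phi_1^\circ,\phi_2^\circ,\eta^\circ)^2=K\cdot\prod_vI_v\cdot L(\tfrac12,\pi_1\otimes\pi_2\otimes\pi_3).
\]
The $I_v$ are the normalized local integrals at the primes where $K^p$ is not hyperspecial. The non-zero constant $K$ collects the archimedean integrals, the adjoint $L$-values and the pairings of each vector with its contragredient. It is decomposable.

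\part{$p$-adic families}

\section{Families and diagonal classes}

In this section we realize families in the cohomology of $X$ and take their triple cup product.

\subsection{Weight space and distributions}

The weight space $\mathcal W$ parametrizes pairs $(\mathbf h,\boldsymbol\nu)$ of continuous characters of $\cO^\times$ and $\Z_p^\times$. It has dimension $d+1$. We put $\mathbf r=\mathbf h^{-2}\cdot(\boldsymbol\nu\circ\mathrm{Nm})$.

Let $\mathrm{Sp}\,R\to\mathcal W$ be affinoid and $n$ large. Let $C_n$ be the module of functions $f:\cO\times\cO^\times\to R$ such that $f(av)=\mathbf r(a)f(v)$ and $f(z,1)$ is analytic on each polydisc $|z_\tau-\tau(a)|\le|p|^n$. The group $\Iw$ acts by $(gf)(v)=\mathbf h(\det g)^{-1}f(g^{-1}v)$. Let $D_n$ be the continuous $R$-dual. Push-forward along the $g_a$ defines operators $U_\dP$ on its cohomology. At a classical weight we have a projection $D_n\to V$, under which $\varpi_\dP^{h}U_\dP$ becomes the operator of \S\ref{ss:test}.

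Using $\cO^\times\times\varpi\cO$ instead, we obtain $C_n'$, $D'_n$ and $U'_\dP$. The matrix $\mat01\varpi0$ exchanges the two constructions. We use the second one for the third family.

\subsection{Finite slope families}\label{ss:families}

Fix a Lubin--Tate group for $\varpi_0$, with character $\chi_{\rm LT}$. Its periods $t_\tau$, for $\tau\in\Sigma_0$, satisfy $\varphi t_\tau=\tau(\varpi_0)t_\tau$ and $gt_\tau=\tau(\chi_{\rm LT}(g))t_\tau$. Here $\varphi$ is the $q_0$-Frobenius.

By \cite{KP}, $(\varphi,\Gamma)$-modules with affinoid coefficients are equivalent to $G_{F_0}$-equivariant $\varphi$-modules over the perfect Robba ring. For $\delta:F_0^\times\to R^\times$, let $\cR(\delta)$ be the module with basis $e_\delta$, where $\varphi e_\delta=\delta(\varpi_0)e_\delta$ and $ge_\delta=\delta(\chi_{\rm LT}(g))e_\delta$. Let $\mathrm{unr}(A)$ be the unramified character sending $\varpi_0$ to $A$. If $\delta=\mathrm{unr}(A)\prod\tau^{k_\tau}$, then $\cR(\delta)$ is crystalline, with Frobenius $A$, jumps $-k_\tau$, and basis
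\[
e_\delta^\dR=\prod t_\tau^{-k_\tau}e_\delta .
\]

\begin{defi}\label{d:family}
A \emph{finite slope family} over a reduced affinoid $\mathrm{Sp}\,R\to\mathcal W$ is a free $R$-module $\bV$ of rank two with a continuous $G_F$-action, together with compatible equivariant maps $\bV\to H^1(\bar X,D_n)$ for large $n$. We require each $U_\dP$ to act on the image by a unit of $R$.

A point $x$ of classical weight is \emph{classical} if $\bV_x$ injects into the $\pi_x$-part of $H^1(\bar X,V)$, for a cuspidal $\pi_x$ unramified at $p$. The family is \emph{regular} if:
\begin{itemize}
\item[(a)] $\mathrm{Sp}\,R$ is \'etale over $\mathcal W$;
\item[(b)] every point of classical weight with all $r_\tau$ large enough is classical;
\item[(c)] at $\dP_0$ there is an exact sequence $0\to\cR(\delta^+)\to D_{\rm rig}(\bV)\to\cR(\delta^-)\to0$, where at classical points $\delta^+=\mathrm{unr}(\alpha)\prod\tau^{-h_\tau}$ and $\delta^-=\mathrm{unr}(\beta)\prod\tau^{-h_\tau-r_\tau-1}$.
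\end{itemize}
\end{defi}

The existence of such families is standard.

\begin{prop}\label{p:exist}
Let $\phi$ be a $p$-stabilized eigenvector in a cuspidal $\pi$ unramified at $p$. Suppose that for all $\dP\mid p$ we have $\alpha\ne\beta$ and $v(\varpi_\dP^{-h}\alpha)<v(\varpi_\dP)\min_{\tau\mid\dP}(r_\tau+1)$. Then a regular family passes through $\phi$.
\end{prop}

\begin{proof}
Work first at the tame level of the newform. The bounded slope part of $R\Gamma(\bar X,D_n)$ is a perfect complex which commutes with base change. In small slope it specializes to classical cohomology \cite{Ha,BDJ}. So its fibre at our eigensystem is $H(\pi)$, placed in degree one.

Over a small neighbourhood in $\mathcal W$ we thus obtain a direct summand $\bV$, free of rank two. After shrinking, $G_F$ spans $\mathrm{End}_R(\bV)$, so the Hecke operators act by scalars. A tame Hecke translate passes through $\phi$.

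Property (b) follows from the control theorem, because Steinberg points have slope growing with the weight. Property (c) holds after shrinking, since a triangulation extends around a non-critical crystalline point with distinct Frobenius eigenvalues \cite{Li,Be}.
\end{proof}

\subsection{The diagonal class}\label{ss:class}

\begin{lemma}\label{l:lift}
The maps defining a family come from unique classes $\bc\in H^1(X,\mathrm{Hom}_R(\bV,D_n))$.
\end{lemma}

\begin{proof}
By strong approximation, the geometric monodromy contains an open group of translations. A distribution invariant under it kills the locally polynomial functions, which are dense. So $H^0(\bar X,D_n)=0$.

Represent the given class by a cocycle $c$ on the geometric fundamental group. For each $g\in\pi_1(X)$ there is a unique $\tilde c(g)$ with coboundary $gc-c$. Then $\tilde c$ is a cocycle extending $c$, and its graph is closed. The image of $D_{n+1}$ in $D_n$ has separable closure. Applying the construction to $D_{n+1}$, the closed graph theorem for Polish groups shows that $\tilde c$ is continuous in $D_n$. Uniqueness follows from inflation-restriction.
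\end{proof}

Take three families over spaces $\cU_i$. Let $\cU\subset\prod\cU_i$ be a connected component of the locus $\boldsymbol\nu_1\boldsymbol\nu_2\boldsymbol\nu_3=1$. We assume that $\cU$ contains classical points and that $\omega_1\omega_2\omega_3=1$ at them. For the families of Proposition \ref{p:exist}, this product has bounded order and varies analytically, so it suffices to check one point.

Put $\mathbf m_i=(\mathbf r_i\mathbf h_1\mathbf h_2\mathbf h_3)^{-1}$, extended by zero outside $\cO^\times$. Then $\mathbf m_j\mathbf m_k=\mathbf r_i$ for $\{i,j,k\}=\{1,2,3\}$, and $\prod\mathbf m_i\mathbf h_i=1$. Hence for large $n$
\[
\boldsymbol\Delta=\mathbf m_3(\det(v_1,v_2))\,\mathbf m_2(\det(v_1,v_3))\,\mathbf m_1(\det(v_2,v_3))
\]
is an $\Iw$-invariant element of $C_n\hot C_n\hot C'_n$. The last two determinants are always units.

Write $\bV=\bV_1\otimes\bV_2\otimes\bV_3$. The Hochschild--Serre sequence and the trace on $H^2(\bar X)$ give a map $\mathrm{Tr}:H^3(X,\bV^\vee)\to H^1(F,\bV^\vee(-1))$. We define
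\[
\kappa=\mathrm{Tr}\,\boldsymbol\Delta(\bc_1\cup\bc_2\cup\bc_3)\in H^1(F,\bV^\vee(-1)).
\]

\begin{lemma}\label{l:balanced}
Let $x$ be a balanced classical point with all $r_i\ne0$. Then every component of the dual exponential of $\kappa_x$ at $\dP_0$ vanishes.
\end{lemma}

\begin{proof}
The function $\boldsymbol\Delta_x$ is polynomial on residue classes modulo $\varpi$. So we may project the $\bc_i$ to direct images of the $V_i$ along finite \'etale covers. These are de Rham and have no geometric invariants.

For $v_i\in D_\dR(\bV_{x_i})$, the class $\bc_i(v_i)$ is then determined by its restriction to $\bar X$, and so lies in the image of $\cl$. The product of the three classes comes from the third de Rham cohomology of a curve, which is zero. The argument is unchanged if $E$ is made an $F_0$-algebra through another $\tau\in\Sigma_0$.
\end{proof}

\section{Local description of the period sheaves}\label{s:local}

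In this section we fix $x\in S$ and a component of $\bar X$. We study cohomology classes by restricting them to one point of this component.

\subsection{The period coordinate}

In the corresponding component at level $K^p\GL_2(\cO)$, choose a closed disc $Y$ with a horizontal frame. We take $Y$ so small that the cover of full level $p^n$ splits over it. After a translation, $Y$ is given by $|u|\le|\lambda_0|$ with $\lambda_0\in E^\times$. Put $T=u/\lambda_0$.

Let $\cK$ be the completion of $E(T)$ for the Gauss norm, and $\bC$ its completed algebraic closure. Let $\Gamma=\mathrm{Gal}(\bar\cK/\cK)$, and let $\Gamma^g$ be the kernel of $\Gamma\to G_E$. Put $\BB=B_\dR^+(\bC)$ and $\bar\BB=\BB/t^{m+1}$. We write $t^k\bar\BB$ for $t^k\BB/t^{k+m+1}\BB$.

The element $\tilde u=\lambda_0[T^\flat]\in\BB$ lifts $u$. It satisfies $\gamma\tilde u=\tilde u\exp(c(\gamma)t)$, where $c:\Gamma\to\Z_p$ is the Kummer cocycle. The structural period ring is $\cO\BB_\dR^+=\BB[[u-\tilde u]]$. On $\Gamma$, the class $\cl(\phi)$ of a holomorphic form is, up to sign, the coboundary of its primitive $\int_{\tilde u}^u\phi$.

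A point of the tower above our $\bC$-point trivializes the \'etale local systems. The comparison with the horizontal frame is then an element $\mathsf M\in G^c(\BB[1/t])$. It carries the action of $\Gamma$ on $V\otimes\BB[1/t]$ to the action on the coefficients alone.

Set $u=\tilde u$ in the compatibility with filtrations. We find that $\mathsf M$ and the matrix $\mat1{\tilde u/t}0{1/t}$, placed at $\tau_0$, send $V\otimes\BB$ to the same lattice for every $V$. Since $G(\BB)\to G^c(\BB)$ is onto, $\mathsf M$ lifts to matrices
\[
\mathsf M_{\tau_0}=\mat1{\tilde u/t}0{1/t}\xi,\qquad \xi\in\GL_2(\BB),\qquad\mathsf M_\tau\in\GL_2(\BB)\quad(\tau\ne\tau_0).
\]

Modulo $t$, the M\"obius transformation $\xi$ has a pole in $\mathbb P^1(\bC)$. Moving the point of the tower by $\mathrm{SL}_2(\cO_0)$ preserves the geometric component. So we may assume that the reduction of this pole is not in $\mathbb A^1(\mathbb F_{q_0})$.

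For $a\in\cO$ and $\rho\in p^\Q$ with $|p|^n<\rho<1$, let $\mathbb D_a(\rho)$ be the disc $|z-\tau_0(a)|\le\rho$. It is stable under $\Gamma$, and the denominator of $\xi$ is a unit on it. The function
\begin{equation}\label{e:w}
w=\mathsf M_{\tau_0}(z)=\tilde u+t\,\xi(z)\in\cO(\mathbb D_a(\rho))\hot\BB
\end{equation}
is $\Gamma$-invariant. So is $f(w)$ for every $f\in\cO(Y)$.

Put $j_i=h_i+r_i+1$ and $j=j_1+j_2$. Then $j=-h_3-r_3+b=1-h_3-m$. The matrix $\mathsf M$ identifies $P_3\otimes t^j\bar\BB$ with
\begin{equation}\label{e:Lambda}
\Lambda=\bigoplus_{l=0}^{r_3}t^{b-l}\bar\BB\cdot(\tilde u-Z)^l\otimes W_3 .
\end{equation}

\subsection{Injectivity statements}

\begin{lemma}\label{l:tate}
Let $D$ be an $E$-Banach space with a bounded operator $\partial$, and let $\Gamma'\subset\Gamma^g$ be open. Let $\Gamma'_l=\Gamma'\cap c^{-1}(p^l\Z_p)$ act on $D$ by $\exp(c(\gamma)\partial)$. For large $l$, the cohomology of $\Gamma'_l$ in $D\hot\bC$ is that of the complex
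\[
D\hot\bC^{\Gamma_l'}\xrightarrow{\ \partial\ }D\hot\bC^{\Gamma_l'} .
\]
If $\partial$ is nilpotent and $\Gamma'=\Gamma^g$, one may take $l=0$.
\end{lemma}

\begin{proof}
Let $H=\Gamma'\cap\ker c$. The field $\bC^H$ is perfectoid, so by almost purity $H$ has no higher cohomology in $D\hot\bC$. For large $l$, the quotient $\Gamma'_l/H$ is generated by an element $\gamma$ with $c(\gamma)=p^l$. The $T^i$ with $i\in\Z[1/p]\cap[0,p^{-l})$ then form a Banach basis of $\bC^H$ over $\bC^{\Gamma'_l}$.

On the coefficient of $T^i$ with $i\ne0$, the element $\gamma$ acts by $\zeta\exp(p^l\partial)$, where $\zeta\ne1$ is a $p$-power root of unity. Since $|\zeta-1|\ge|p|$, the operator $\gamma-1$ has a uniformly bounded inverse on these coefficients. On the coefficient of $T^0$ it is $\partial$ times an invertible operator. In the nilpotent case all this holds with $l=0$.
\end{proof}

Recall Tate's theorem: $H^i(G_E,\C_p(k))$ vanishes unless $k=0$ and $i\in\{0,1\}$, when it is spanned by $1$ or by $\log\chi$. The lemma with $D=E$ gives $H^1(\Gamma^g,\bC)=\cK\hot\C_p(-1)$. Hence
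\begin{equation}\label{e:weights}
H^1(\Gamma,\bC(k))\to H^1(\Gamma^g,\bC(k))\ \text{ is zero for }k\ne1 .
\end{equation}

\begin{lemma}\label{l:inject}
Let $\psi\in M(P_3)$. If $\log\chi\cup\cl(\psi)$ vanishes in $H^2(\Gamma,\Lambda)$, then $\psi$ vanishes on our component.
\end{lemma}

\begin{proof}
The ring $\mathrm{gr}^0\cO\BB_\dR$ is polynomial over $\bC$ in $(u-\tilde u)/tu$, and $\Gamma^g$ translates this variable by $-c$. Apply Lemma \ref{l:tate} in each bounded degree and pass to the limit. The $\Gamma^g$-cohomology is $\cK\hot\C_p$, in degree zero. By Tate's theorem and d\'evissage,
\[
H^1\big(\Gamma,(\Fil^k/\Fil^{k'})(P_{3,\dR}\otimes\cO\BB_\dR)\big)=\log\chi\cdot(\Fil^k/\Fil^{k'})(P_{3,\dR}\otimes\cK).
\]

The Poincar\'e lemma resolves $\Lambda$ by two such modules, with $(k,k')=(j,j+m+1)$ and $(j-1,j+m)$. We have $\Fil^{j+m}P_{3,\dR}=0$. So the hypothesis gives $\psi=dv$, with $v=\sum_{l=b}^{r_3}v_l(u-Z)^l$ and $v_l\in\cK\otimes W_3$.

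If $v\neq0$, take the least $l$ with $v_l\ne0$. Then $dv$ contains the non-zero term $lv_l(u-Z)^{l-1}du$, whereas $\psi$ is a multiple of $(u-Z)^{r_3}$. So $v=0$. Thus $\psi$ vanishes at the Gauss point, and hence on the component.
\end{proof}

Let $\cD_a(\rho)$ be the Banach space of linear forms $\mu$ on $\cO(\mathbb D_a(\rho))$ with $|\mu((z-\tau_0(a))^k)|\rho^{-k}\to0$. We call $\mu(1)$ the \emph{mass} of $\mu$.

\begin{lemma}\label{l:vanish}
Consider a class in $H^1(\Gamma,\cD_a(\rho)\hot t\bar\BB)$ whose mass restricts to zero on $\Gamma^g$. Its image in $H^1(\Gamma,\cD_a(\rho')\hot t\bar\BB)$ is zero for all $\rho<\rho'<1$.
\end{lemma}

\begin{proof}
We first work modulo $t$. By \eqref{e:w}, the coordinate $y=\xi(z)/u$ satisfies $\gamma y=y-c(\gamma)$ for $\gamma\in\Gamma^g$. It identifies the discs $\mathbb D_a(\rho)$ with discs $|y-y_0|\le C\rho$, and we may take $y_0\in\bar\cK$.

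The space $\cD_a(\rho)\hot\bC$ is the closure of the linear forms which come from smaller concentric discs. It is therefore also described by the moments $\mu_k=\mu((y-y_0)^k)$, subject to $|\mu_k|(C\rho)^{-k}\to0$. Lemma \ref{l:tate} applies to the stabilizer of $y_0$, with $(\partial\mu)_k=k\mu_{k-1}$.

This operator is injective. If $\mu_0=0$, then $\mu$ is the image of the sequence $\mu_{k+1}/(k+1)$, which satisfies the growth condition for every larger radius. Restriction to an open subgroup is injective on cohomology. It follows that $\Gamma^g$ has no invariants, and that a class of mass zero on $\Gamma^g$ dies when the radius increases. By inflation-restriction, the same holds for a class in $H^1(\Gamma,\cD_a(\rho)\hot\bC(k))$ whose mass vanishes on $\Gamma^g$.

Now increase the radius from $\rho$ to $\rho'$ in $m+1$ steps, one for each graded piece $\bC(k)$ of $t\bar\BB$. The condition on the mass holds by hypothesis for $k=1$, and by \eqref{e:weights} for $k\ge2$.
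\end{proof}

\subsection{Classes of invariant differential forms}

Let $\mathbb D$ be an open disc $|z-\tau_0(a)|<\rho$, or a product of two. Let $\Lambda'$ be a Banach $\Gamma$-module. The complex $\Omega^\bullet(\mathbb D)\hot\Lambda'$ is a resolution of $\Lambda'$ with a continuous contracting homotopy. So a closed invariant $i$-form $\Xi$ has a class $\cI(\Xi)\in H^i(\Gamma,\Lambda')$.

The map $\cI$ kills differentials of invariant forms, and sends wedge products to cup products up to sign. Let $\phi(w)$ denote the result of substituting $w$ for $u$ in a one-form $\phi$ on $Y$. It has the primitive $\int_{\tilde u}^w\phi$, whose coboundary equals that of $\int_{\tilde u}^u\phi$. Therefore
\begin{equation}\label{e:Icl}
\cI(\phi(w))=\pm\cl(\phi)|_\Gamma .
\end{equation}

\section{The dual exponential of the diagonal class}

We now compute $\exp^*\kappa_x$ on the interpolation region. The families need not be regular.

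\begin{thm}\label{t:exp}
Let $x\in S$. Let $\phi_i\in\Fil^{j_i}D_\dR(\bV_{x_i})$ for $i=1,2$, and let $\eta\in D_\dR(\bV_{x_3})$. Then
\[
\langle\exp^*\kappa_x,\phi_1\otimes\phi_2\otimes\eta\rangle=\pm\frac1{m!}\,\cE^\bal(x)\,\ell(\phi_1^\circ,\phi_2^\circ,\eta^\circ).
\]
\end{thm}

\begin{proof}
The function $\boldsymbol\Delta_x$ equals \eqref{e:kernel} where $\det(v_1,v_2)$ is a unit, and is zero elsewhere. It is polynomial in $v_3$, so we have a class
\[
\bc_{12}=\boldsymbol\Delta_x\big(\bc_1(\phi_1)\cup\bc_2(\phi_2)\big)\in H^2(X_E,P_3\otimes t^jB_\dR^+).
\]
Since $r_{3,\tau_0}\ge2$, the geometric cohomology of $P_3$ is concentrated in degree one. Since $1\le b\le r_3+1$, we have $\Fil^jH^1_\dR(P_3)=M(P_3)$. By \eqref{e:kato}, $\bc_{12}=\log\chi\cup\cl(\psi)$ for a unique $\psi\in M(P_3)$. The left side of the theorem is $\pm\mathrm{Tr}(\psi\cup\eta)$. By Lemma \ref{l:euler}, it remains to prove that
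\begin{equation}\label{e:psi}
\psi=\pm\frac1{m!}\sum_{a_1-a_2\in(\cO/\varpi)^\times}[\phi_{1,a_1},\phi_{2,a_2}].
\end{equation}
By Lemma \ref{l:inject}, it suffices to compute $\bc_{12}$ in $H^2(\Gamma,\Lambda)$ for each component. We may shrink $\Gamma$ when doing so.

\emph{Step 1: the two classes.} For $a\in\cO/p^n$, restrict the distributions to the polydisc of $a$ and project to $V_i$. On the geometric curve of full level $p^n$, the class $\bc_i(\phi_i)$ becomes the class of a holomorphic form $f_{i,a}(u)\,\mathrm{ev}_u\,du$.

Our family is an eigenfamily for $\prod U_\dP=\sum g_a$, and $g_a$ produces distributions supported on $a+\varpi\cO$. So the sum of these forms over a residue class modulo $\varpi$ is the corresponding form $\phi_{i,a}$ of \S\ref{ss:test}.

Next keep only the test functions which are analytic on $\mathbb D_a(\rho)$ in $z_{\tau_0}$ and lie in $W_i$ in the other variables. The sections $\mathsf M^{-1}(y_{\tau_0}^{r_i}\otimes e)$, for $e$ in a basis of $W_i$, are $\Gamma$-invariant. They are $t^{-h_i-r_i}$ times a basis of these test functions over $\cO(\mathbb D_a(\rho))\hot\BB$. As $j_i=h_i+r_i+1$, this trivialization turns our class into
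\[
\bc_{i,a}\in H^1(\Gamma,\cD_a(\rho)\hot t\bar\BB)\otimes W_i^\vee .
\]
On $\Gamma^g$ its mass is $\cl(f_{i,a}du)$.

Let $\mathrm{Dir}_z$ be the Dirac distribution at $z$. It is an invariant analytic function on the open disc, with values in $\cD_a(\rho)$. By \eqref{e:Icl}, and Lemma \ref{l:vanish} applied to a smaller radius,
\[
\bc_{i,a}=\pm\cI\big(\mathrm{Dir}_z\,f_{i,a}(w)\,dw\big).
\]

\emph{Step 2: their product.} Fix $a_1,a_2\in\cO/p^n$ whose difference is a unit. Write $f_i=f_{i,a_i}$ and $s=w_1-w_2$. The function \eqref{e:kernel} is invariant under $\mathsf M$. So this pair contributes $\pm\cI(\Xi)$ to $\bc_{12}$, where
\[
\Xi=\Delta^{\tau_0}\big(f_1(w_1),f_2(w_2)\big)\frac{(w_1-Z)^{m_2}(w_2-Z)^{m_1}}{s^{m+1}}\,ds\wedge dw_2 .
\]
The two discs are disjoint, so $s$ is $t$ times a unit. By \eqref{e:w} and \eqref{e:Lambda}, a monomial in $s^{\pm1}$, $ds$, $dw_2$ and $w_2-Z$ has coefficients in $\Lambda$ if its total degree is at least $b$. It is zero if that degree exceeds $b+m$.

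Expand $\Xi$ in powers of $s$. We get a finite sum of terms $H(w_2)s^i(w_2-Z)^l\,ds\wedge dw_2$ with $i+l+2\ge b$. If $i\ne-1$, such a term is the differential of
\[
H(w_2)\frac{s^{i+1}}{i+1}(w_2-Z)^l\,dw_2,
\]
which is invariant and has coefficients in $\Lambda$. The terms with $i=-1$ give $ds/s$ times the residue in Lemma \ref{l:residue}. The primitives used in that lemma have degree at least $b$. Hence
\[
\cI(\Xi)=\pm\frac1{m!}\,\cI(ds/s)\cup\cI\big(\{f_1,f_2\}(w_2)\,(w_2-Z)^{r_3}dw_2\big).
\]

\emph{Step 3: the logarithm.} The last one-form has degree $r_3+1=b+m$, so it is killed by $t$. We therefore need $\cI(ds/s)$ only modulo $t$.

The unit $s_0=s/t\bmod t$ satisfies $\gamma s_0=\chi(\gamma)^{-1}s_0$. Choose $\lambda\in\bar\cK$ close to its value at the centre, so that $|s_0/\lambda-1|<1$ on the open bidisc. Shrink $\Gamma$ so that it fixes $\lambda$. Then $\log(s_0/\lambda)$ is a primitive of $ds/s$, and its coboundary is $-\log\chi$.

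By \eqref{e:Icl}, the pair $(a_1,a_2)$ thus contributes $\pm\frac1{m!}\log\chi\cup\cl(\{f_1,f_2\}(u-Z)^{r_3}du)$. Summing over all pairs gives \eqref{e:psi}.
\end{proof}

\part{$p$-adic $L$-functions}

From now on the three families are regular.

\section{Triple product $p$-adic $L$-functions}\label{s:L}

In this section we prove Theorem \ref{t:A}. We project $\kappa$ to a character, and then pair it with two families of local classes.

\subsection{Construction}

At $x\in S$ and for $i=1,2$, let $\phi_{x_i}\in\Fil^{j_i}D_\dR(\bV_{x_i})$ be the unique lift of $e^\dR_{\delta_i^-}$. Let $\eta_{x_3}=e^\dR_{\delta_3^+}$. We define
\begin{equation}\label{e:period}
\cP(x)=\ell(\phi_{x_1}^\circ,\phi_{x_2}^\circ,\eta_{x_3}^\circ).
\end{equation}

The Tate dual of $\bV^\vee(-1)$ is $\bV(2)$. Its $(\varphi,\Gamma)$-module contains
\[
N=D_{\rm rig}(\bV_1\otimes\bV_2)\otimes\cR(\delta_3^+)(2).
\]
This has the quotient $\cR(\delta)$, with $\delta=\delta_1^-\delta_2^-\delta_3^+\chi^2$. Let $N'$ be the kernel. At classical points
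\begin{equation}\label{e:delta}
\delta_x=\mathrm{unr}(A_x)\prod_{\tau\in\Sigma_0}\tau^{-m_{3,\tau}} .
\end{equation}

The cohomology of a family of $(\varphi,\Gamma)$-modules is a perfect complex. It commutes with base change, and satisfies Tate duality and the Euler characteristic formula \cite[Theorem 4.4.5]{KPX}. Let $\cU^\circ$ be the Zariski open set where the four graded pieces of $N$ have no $H^0$ or $H^2$. At a classical point their Frobenius eigenvalues have absolute value $q_0^{-1/2}$, so they differ from $1$ and $q_0^{-1}$. Hence $\cU^\circ$ contains every classical point. On $\cU^\circ$, the $H^1$ of $N$, $N'$, $\cR(\delta)$ and their Tate duals are vector bundles. In particular
\[
\mathcal H=H^1\big(\cR(\delta)^\vee(1)\big)
\]
has rank $d_0$.

\begin{lemma}
The image of $\kappa$ in $H^1(N^\vee(1))$ comes from a unique section $\bL_p$ of $\mathcal H$.
\end{lemma}

\begin{proof}
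We must show that $\kappa$ pairs to zero with $H^1(N')$. Let $x$ be a balanced classical point of large weight. The jumps of $N'_x$ at $\tau$ are
\[
-m_{1,\tau}-1,\qquad-m_{2,\tau}-1,\qquad-\tfrac12\textstyle\sum_ir_{i,\tau}-2 .
\]
They are all negative, so the exponential of $N'_x$ is bijective \cite{Na}. By Lemma \ref{l:balanced}, the pairing vanishes at $x$.

The balanced weights fill an open cone. By (a) and (b), such points are Zariski dense in every small polydisc around a classical point. As $\cU$ is smooth and connected, the pairing vanishes on $\cU^\circ$.
\end{proof}

For $x\in S$ put $\exp^*_{\tau_0}=\langle\exp^*(\cdot),e_{\delta_x}^\dR\rangle$. The vector $\phi_{x_1}\otimes\phi_{x_2}\otimes\eta_{x_3}$ lifts $e^\dR_{\delta_x}$. So Theorem \ref{t:exp} gives Theorem \ref{t:A}(i), after changing the sign of $\bL_p$ if necessary.

Write $\delta(a)=\prod\tau(a)^{k_\tau}$ for $a$ near $1$, with $k_\tau\in\cO(\cU)$. The space $\cZ$ is defined by $k_\tau=-m_{3,\tau}$ for $\tau\ne\tau_0$. The space $\cZ'$ is defined by $k_{\tau_0}=m+1$.

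\subsection{Interpolation with the unbalanced Euler factor}\label{ss:unb}

On $\cZ$, the character $\delta_0=\delta\prod_{\tau\ne\tau_0}\tau^{m_{3,\tau}}$ equals $a^{k}$ near $1$, where $k=k_{\tau_0}$. The map $e_{\delta_0}\mapsto\prod_{\tau\ne\tau_0} t_\tau^{m_{3,\tau}}e_\delta$ embeds $\cR(\delta_0)$ in $\cR(\delta)$ and matches the de Rham bases.

Remove from $\cZ\cap\cU^\circ$ the loci $\delta_0(\varpi_0)\varpi_0^i=1$ for $i\ge0$. Only finitely many are non-empty. None meets $S$, because there $\delta_0(\varpi_0)=A_x\varpi_0^{m+1}$, with $A_x$ algebraic and $\varpi_0$ transcendental. Let $\mathrm{Sp}\,R$ be an affinoid in what remains.

Let $\cR^+\subset\cR_{\rm LT}$ be the ring of functions on the open Lubin--Tate disc and its Robba ring, both over $R$. They embed equivariantly in the perfect Robba ring. The logarithm of the formal group is $t_0=t_{\tau_0}$.

By \cite{ST}, functions $f$ on this disc over $\C_p$ correspond to locally $F_0$-analytic distributions $\mu_f$ on $\cO_0$. The Dirac distribution at $a$ corresponds to $\exp(\Omega at_0)$. Thus $\partial=d/dt_0$ is multiplication by $\Omega a$, and averaging over $\varpi_0$-torsion translates is restriction to $\varpi_0\cO_0$. Choose $\Omega'\in E$ close to $\Omega$.

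\begin{prop}\label{p:PR}
There is a class $\mathbf b\in H^1(\cR(\delta_0))$ such that, for $x\in S\cap\mathrm{Sp}\,R$,
\[
\mathbf b_x=\pm\,m!\,\Omega'^{-m}\,\frac{1-q_0^{-1}A_x^{-1}}{1-A_x}\,\exp(e^\dR_{\delta_{0,x}}).
\]
\end{prop}

\begin{proof}
Consider the continuous linear form on $\cR^+$ given by
\[
\lambda(f)=(\Omega/\Omega')^{k-1}\int_{\cO_0^\times}\delta_0(a)a^{-1}d\mu_f(a).
\]
An element of $G_E$ multiplies $\Omega$ by some $\epsilon\in\cO_0^\times$ close to $1$. It multiplies the first factor by $\epsilon^{k-1}$ and the integral by $\epsilon^{1-k}$. So $\lambda$ takes values in $R$.

By residue duality, $\lambda(f)=\mathrm{Res}(\Phi f\,dt_0)$ for some $\Phi\in\cR_{\rm LT}$, unique modulo $\cR^+$. For $\gamma\in\cO_0^\times$ we have $\lambda(\gamma f)=\delta_0(\gamma)\gamma^{-1}\lambda(f)$. This says that $(\gamma-1)\Phi e\in\cR^+e$, where $e=e_{\delta_0}$.

The operator $\varphi-1$ is invertible on $\cR^+e$. Indeed $\sum\varphi^i$ converges on functions vanishing to high order at $0$. On the quotient, $\varphi-1$ is triangular with diagonal entries $\delta_0(\varpi_0)\varpi_0^i-1$. Let $\mathbf b$ be the class of the cocycle
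\[
\big(\Phi e,\ \gamma\mapsto(\varphi-1)^{-1}(\gamma-1)\Phi e\big).
\]
It does not depend on the choice of $\Phi$.

Now specialize at $x$, and write $A=A_x$, $q=q_0$ and $C=m!\,\Omega'^{-m}$. We have
\[
\lambda(f)=\Omega'^{-m}\Big(\partial^mf(0)-q^{-1}\sum_{[\varpi_0]\zeta=0}\partial^mf(\zeta)\Big).
\]
So we may take $\Phi$ meromorphic on the disc. Its principal part is $C(1-q^{-1})t_0^{-m-1}$ at $0$ and $-Cq^{-1}t_0^{-m-1}$ at the other $\varpi_0$-torsion points. Define
\[
\lambda_0=C\,\frac{1-q^{-1}}{A-1},\qquad\lambda_i=CA^i\,\frac{1-q^{-1}A^{-1}}{A-1}\quad(i\ge1).
\]
Choose $\Psi\in t_0^{-m-1}\cR^+$ with principal part $\lambda_it_0^{-m-1}$ at the points of exact order $\varpi_0^i$. At those points $\varphi(\Psi e)$ has principal part $A\lambda_{\max(i-1,0)}t_0^{-m-1}e$. It follows that $(\varphi-1)\Psi e\equiv\Phi e$ modulo $\cR^+e$.

After changing $\Psi$ by an element of $\cR^+$, this congruence is an equality. Also $(\gamma-1)\Psi e\in\cR^+e$, so $\mathbf b_x$ is the coboundary of $\Psi e$. For large $i$, the localization of $\varphi^{-i}(\Psi e)$ has principal part $\lambda_iA^{-i}e^\dR$. By the description of the exponential as a connecting map \cite{Na}, we get $\mathbf b_x=\pm\lambda_iA^{-i}\exp(e^\dR)$.
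\end{proof}

Using the Tate pairing, put $\mathcal L_p=\pm(\Omega'/\Omega)^{k-1}\langle\bL_p,\mathbf b\rangle$. This is independent of $\Omega'$, so these functions glue. Since $\prod\alpha_i\beta_i=q_0^3$, we have
\begin{equation}\label{e:gamma}
\frac{\cE^\unb_{\dP_0}(x)}{\cE^\bal_{\dP_0}(x)}=Q_0(A_x),\qquad Q_0(A)=\frac{1-q_0^{-1}A^{-1}}{1-A}.
\end{equation}
Theorem \ref{t:A}(ii) now follows from (i) and Proposition \ref{p:PR}.

\subsection{Interpolation with the balanced Euler factor}

Let $\mathrm{Sp}\,R\subset\cZ'\cap\cU^\circ$. For $\tau\ne\tau_0$, the period $t_\tau$ is a unit of $B_\dR^+$ at the place $\tau_0$. Let $\Omega_\tau$ be its image in $\C_p$, and choose $\Omega'_\tau\in E$ close to $\Omega_\tau$. Then
\[
v=t_0^{-m-1}\prod_{\tau\ne\tau_0}\exp\big(-k_\tau\log(t_\tau/\Omega'_\tau)\big)\,e_\delta
\]
converges in $R\hot(t^{-m-1}B_\dR^+/B_\dR^+)\,e_\delta$. It is $G_E$-invariant if $E$ is large. At $x\in S$ it equals $\prod\Omega_\tau'^{\,-m_{3,\tau}}e_{\delta_x}^\dR$.

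The coboundary of $v$ is a class $\mathbf b'$ in the cohomology of $\cR(\delta)$ over $E$, and $\mathbf b'_x=\exp(v_x)$. Using the Tate pairing over $E$, put
\[
\mathcal L'_p=\pm\,m!\prod_{\tau\ne\tau_0}(\Omega_\tau/\Omega'_\tau)^{k_\tau}\cdot\langle\bL_p,\mathbf b'\rangle .
\]
This is independent of the choices. By (i) it satisfies Theorem \ref{t:A}(iii).

\section{Non-existence of a scalar function in all variables}\label{s:no}

In this section we prove Theorem \ref{t:B}. The obstruction is that parts (ii) and (iii) of Theorem \ref{t:A} force different Euler factors.

\subsection{The obstruction}

Put $J=\cE^\bal\cP$, and let $f=K\cdot Q(A)\cdot J^e$ be continuous on $S$. Suppose $\cP(x)\ne0$. The Euler factors are non-zero by purity, so $f(x)\ne0$.

Let $M_k=\#(\cO/p^k)^\times$. Adding multiples of $2M_k$ to the $r_{i,\tau}$, with $\nu_i$ fixed, moves the weight by an amount which tends to zero with $k$. Add $(2M_k,2M_k,4M_k)$ at $\tau_0$ and $(2M_k,2M_k,2M_k)$ elsewhere. By (a), (b) and continuity, we may thus assume that all weights of $x$ are large.

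Write $x=(y,z)$, with $y=(x_1,x_2)$ and $z=x_3$. Choose $\tau_1\in\Sigma_0\smallsetminus\{\tau_0\}$. Obtain $y_k\to y$ by adding $2M_k$ to $r_{1,\tau_1}$ and $r_{2,\tau_1}$. Obtain $z_l\to z$ by adding $2M_l$ to $r_{3,\tau_0}$. All the resulting points lie in $S$. For a function $g$ on $S$ put
\[
[g]_{k,l}=\frac{g(y_k,z_l)\,g(y,z)}{g(y_k,z)\,g(y,z_l)} .
\]
Each factor of $K$ is unaffected by one of the two moves, so $[K]_{k,l}=1$. The same holds for the powers of $\Omega$ and $\Omega_\tau$.

Fix a large $l$, so that $f(y,z_l)\ne0$, and let $k\to\infty$. Then $[f]_{k,l}\to1$. The move $y_k$ preserves $m$, so Theorem \ref{t:A}(iii) gives $[J]_{k,l}\to1$. Hence $[Q(A)]_{k,l}\to1$. By \eqref{e:delta} we have $A_x=\delta_x(\varpi_0)\prod\tau(\varpi_0)^{m_{3,\tau}}$, and so
\[
A_{(y_k,z)}\to0,\qquad A_{(y_k,z_l)}/A_{(y_k,z)}\to A_{(y,z_l)}/A_{(y,z)} .
\]
Let $i$ be the order of $Q$ at $0$. It follows that $Q(A)A^{-i}$ takes the same value at $A_{(y,z)}$ and at $A_{(y,z_l)}$. The latter points tend to infinity with $l$. Therefore $Q$ is a monomial.

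Now fix a large $k$ and let $l\to\infty$. The move $z_l$ preserves $m_{3,\tau}$ for $\tau\ne\tau_0$. So Theorem \ref{t:A}(ii) and \eqref{e:gamma} give $[Q_0(A)J]_{k,l}\to1$. The same argument, with $0$ and $\infty$ exchanged, shows that $QQ_0^{-e}$ is a monomial. But $Q_0^e$ is not a monomial. This contradiction proves the first assertion.

\subsection{Families with a non-zero period}

\begin{prop}
If $F\ne\Q$, there are an algebra $B$ and three regular ordinary families such that $\cP(x)\ne0$ for some $x\in S$.
\end{prop}

\begin{proof}
Let $F'$ be the compositum of $F$ with an imaginary quadratic field in which $p$ splits, and give it the induced CM type. Let $\psi$ be a unitary Hecke character of $F'$, unramified at $p$, with archimedean components $(z/|z|)^{r_\tau+1}$ and $r_\tau$ even. Its theta series $\theta(\psi)$ has weight $(r,0)$, and is unramified and ordinary at $p$.

Fix a prime $v\nmid p$ inert in $F'$. Choose such a character $\psi_3$ with $r_{\tau_0}=2$ and $r_\tau=0$ elsewhere. We require its restriction to $\A_F^\times$ to be the quadratic character of $F'/F$, and $\psi_{3,v}\ne\psi_{3,v}^c$. Then $\pi_3=\theta(\psi_3)$ has trivial central character and is supercuspidal at $v$.

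Let $B_1$ be ramified exactly at $\tau_0$ and $v$. Let $B_2$ be ramified at all real places, and also at $v$ if $d$ is odd. Both contain $F'$, and $\pi_3$ transfers to both. On $B_1$ there is a non-zero vector on which $F'^\times_\infty$ acts by $\prod z_\tau/\bar z_\tau$. On $B_2$ there is one on which it acts trivially. We take both vectors fixed by the units of $F'$ at $p$.

By weak approximation, a translate of each vector by a finite idele prime to $p$ is non-zero at the identity. Its restriction to the compact group $\A_{F'}^\times/F'^\times\A_F^\times$ then has a non-zero Fourier coefficient. A non-zero toric period forces a non-zero central value \cite{Wa}. We obtain characters $\chi_1,\chi_2$ of this group, unramified at $p$, with $L(\frac12,\pi_{3,F'}\otimes\chi_i)\ne0$. Here $\chi_1$ has type $\prod z_\tau/\bar z_\tau$ and $\chi_2$ has finite order.

By Tate's lifting theorem for projective representations, a finite order character trivial on $\A_F^\times$ has the form $\xi/\xi^c$ with $\xi$ of finite order. If the character is unramified at $p$, a twist by a character of $F$ makes $\xi$ unramified at $p$. Hence $\chi_1/\chi_2=\psi_2/\psi_2^c$ for some $\psi_2$ as above with $r=0$. Put $\psi_1=\chi_1/\psi_2$ and $\pi_i=\theta(\psi_i)$. The triple is self-dual and unbalanced at $\tau_0$, and
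\[
L(\tfrac12,\pi_1\otimes\pi_2\otimes\pi_3)=L(\tfrac12,\pi_{3,F'}\otimes\chi_1)\,L(\tfrac12,\pi_{3,F'}\otimes\chi_2)\ne0 .
\]

By Harris--Kudla \cite{HK}, the trilinear period is then non-zero on some quaternion algebra $B$. By Prasad \cite{Pr}, $B$ is split at $\tau_0$ and above $p$, and ramified at the other real places. Moreover the spherical vectors are test vectors at $p$. So $\ell(\phi_1^\circ,\phi_2^\circ,\eta^\circ)\ne0$ for suitable vectors. Apply Proposition \ref{p:exist} to their ordinary stabilizations.
\end{proof}

This completes the proof of Theorem \ref{t:B}.

\end{document}
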